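# Self-similar asymptotics and breakdown of Liesegang rings in the fast-reaction Keller–Rubinow model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fast-reaction limit of the Keller–Rubinow model of Liesegang rings in the whole supercritical regime. We prove that every weak solution without spontaneous precipitation converges to a self-similar profile, as conjectured by Darbenas, van der Hout and Oliver. We also prove that after a finite time the concentration at the moving source equals the precipitation threshold exactly, and that the precipitation function is asymptotic to γ/x² pointwise. Hence the ring pattern breaks down at a finite distance, and the model with a two-valued switch has no global solution. This answers a question of Hilhorst, van der Hout, Mimura and Ohnishi in the negative.

## 1. Introduction

### The model

Hilhorst, van der Hout, Mimura and Ohnishi [HHMO] derived from the Keller–Rubinow model [KR] the problem

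$$u_t=u_{xx}+\frac{\alpha\beta}{2\sqrt t}\,\delta(x-\alpha\sqrt t)-pu\quad(x>0),\qquad u_x(0,t)=0,\qquad u(x,0)=0. \tag{1.1}$$

Here $\alpha,\beta>0$. The precipitation function $p(x,t)$ switches from 0 to 1, permanently, when $u(x,\cdot)$ exceeds a threshold $u^*>0$.

We extend all functions evenly in $x$ and write
$$s(t)=\alpha\sqrt t,\qquad \eta=|x|/\sqrt t,\qquad Q=\{|x|<s(t)\},\qquad m(x,t)=\sup_{\tau\le t}u(x,\tau).$$
The solution with $p=0$ is
$$\psi(x,t)=\Psi(\eta)=\tfrac{\alpha\beta\sqrt\pi}{2}\,e^{\alpha^2/4}\operatorname{erfc}\big(\max(\eta,\alpha)/2\big).$$

Following [DHO1, DHO2], a *weak solution* is a pair $(u,p)$ with these properties.

- The function $w=\psi-u$ is bounded, and $w,w_x$ are continuous, on each strip $\mathbb R\times[0,T]$. It solves $w_t-w_{xx}=pu$ weakly, with zero initial data.
- The function $p$ is measurable, takes values in $[0,1]$, and is nondecreasing in $t$. It equals 0 where $m<u^*$ and 1 where $m>u^*$.

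The same papers exclude spontaneous precipitation behind the source by the condition

**(P)** there is a measurable $q$ such that, for a.e. $x$, $p(x,t)=q(x)$ for all $t>x^2/\alpha^2$.

Global weak solutions satisfying (P) exist [DHO2, Section 2].

For $A\ge0$, let $\kappa\ge1$ solve $\kappa(\kappa-1)=A$. Let $E_A$ be the solution of
$$E''+\tfrac\eta2E'=A\eta^{-2}E,\qquad E(\eta)\sim\text{const}\cdot\eta^\kappa\ \ (\eta\to0),\qquad E(\alpha)=1.$$
It is positive and increasing. By Sturm comparison, $b_A:=E_A'(\alpha)$ is strictly increasing in $A$. Put
$$b_*=\frac{\alpha\beta}{2u^*}-\frac{e^{-\alpha^2/4}}{\sqrt\pi\operatorname{erfc}(\alpha/2)}.$$
The *supercritical regime* of [DHO1] is $b_*>b_0$, that is,
$$0<u^*<\Psi(\alpha)\operatorname{erf}(\alpha/2). \tag{1.2}$$
In this regime there is a unique $\gamma>0$ with $b_\gamma=b_*$ [DHO1]. The associated profile is
$$\Phi_\gamma(\eta)=u^*E_\gamma(\eta)\quad(\eta\le\alpha),\qquad \Phi_\gamma(\eta)=u^*\Psi(\eta)/\Psi(\alpha)\quad(\eta\ge\alpha).$$

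### Previous results

The best results known to me are the following.

1. **Convergence.** Darbenas, van der Hout and Oliver [DHO1] proved convergence in the transitional regime, where precipitation is confined to a bounded region. Under (1.2) their theorem is conditional: *if* $u$ converges in similarity variables, or $q$ converges in an averaged sense, then $u$ converges to $\Phi_\gamma$. They call unconditional convergence "the main remaining open problem".
2. **Binary values.** [HHMO] ask whether $p$ takes only the values 0 and 1. Darbenas and Oliver [DO] proved breakdown of the binary pattern for a simplified integral equation, obtained by dropping a damping term and the free boundary. For (1.1) itself the evidence was numerical.
3. **Uniqueness.** Under (P), uniqueness holds for a short time, and longer under a transversality condition [DHO2]. Without (P), non-uniqueness was known at the single threshold $u^*=\Psi(\alpha)$ [DHO1].

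### New results

**Theorem.** *Assume (1.2), and let $(u,p)$ be any global weak solution satisfying (P).*

*(a) We have*
$$\lim_{t\to\infty}\ \sup_{\eta\ge0}|u(\eta\sqrt t,t)-\Phi_\gamma(\eta)|=0,\qquad \lim_{x\to\infty}x\int_x^\infty q=\gamma .$$

*(b) There is $T<\infty$ such that $u(\alpha\sqrt t,t)=u^*$ for all $t\ge T$. For large $x$, the function $q$ has a continuous representative, and $x^2q(x)\to\gamma$.*

In particular $0<q(x)<1$ for all large $x$, so far from the origin there are neither rings nor gaps.

**Corollary.** *Assume (1.2).*

*(i) There is no global weak solution with $p=1_{\{m>u^*\}}$, which is the original formulation of the model. There is also none with $p=1_{\{m\ge u^*\}}$.*

*(ii) Without (P), there is a continuum of global weak solutions.*

We do not prove uniqueness within the class (P), and we give no explicit bound on $T$.

### Method

The starting idea is due to Gurevich and Tikhomirov [GT], who study a lattice equation with relay hysteresis. They write the solution as a sum of Green functions started at the switching times. They then subtract the $n$-th threshold condition from $1+\varkappa/n$ times the next one. The resulting recursion has nonnegative coefficients and therefore obeys a maximum principle.

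We use a continuous version of this. We differentiate the flux at the source in time, and combine the result with a $1/t$ multiple of the undifferentiated flux. The memory term then becomes the quantity $N_\lambda$ in (3.3), which has a sign and is monotone in $q$. This gives part (a).

For part (b), superposing heat kernels along the switching curve gives a relay equation of fractional order $3/2$. A point-selection argument, of the kind standard in blow-up analysis, shows that its small solutions vanish exactly.

Throughout, $G$ is the heat kernel, $G*f$ is the Duhamel integral, and $c,C$ are positive constants. We use the maximum principle and the local Schauder and $W^{2,1}_4$ estimates [LSU]. We put
$$\omega(t)=u(s(t),t)-u^*.$$

## 2. The precipitation front

We use these known facts [DHO1, Section 3 and Lemma 8]: $0<u\le\psi$, $w=G*(pu)$, and $w$ is nondecreasing in $t$. They require only that $p$ be bounded, nonnegative and nondecreasing in $t$.

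Directly, $0\le\psi_t\le C/t$, $\psi_t=0$ in $Q$, and $\int\psi\,dx=2\alpha\beta\sqrt t$. Hence $u$ is nonincreasing in $t$ in $Q$. Since $w\le\Psi(\alpha)t$, we have $q=1$ on some interval $(-x_1,x_1)$.

We take $q(x)=0$ whenever $m(x,x^2/\alpha^2)<u^*$. By continuity,
$$m(x,x^2/\alpha^2)\ge u^*\qquad\text{for all }x>0\text{ in }\operatorname{supp}q. \tag{2.1}$$
For $x_0\ge s(t)$, the function $u$ is subcaloric in $(x_0,\infty)\times(0,t)$. Comparison gives
$$m(x,t)\le m(x_0,t)\operatorname{erfc}\frac{x-x_0}{2\sqrt t}\qquad(x\ge x_0\ge s(t)). \tag{2.2}$$
This is a quantitative form of a lemma in [DHO2].

Define
$$R(t)=\max\big(s(t),\ \sup\{x:m(x,t)\ge u^*\}\big),\qquad d(t)=R(t)-s(t).$$
The function $R$ is nondecreasing, and $R\le\alpha^*\sqrt t$, where $\Psi(\alpha^*)=u^*$. Also $m(R(t),t)\le u^*$, with equality if $d(t)>0$. By (2.2), $m(\cdot,t)>u^*$ on $[s(t),R(t))$. Therefore, almost everywhere,
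$$p(x,t)=q(x)1_{\{|x|<R(t)\}},\qquad q=1\text{ on }(s(t),R(t)). \tag{2.3}$$
We call $t$ a *contact time* if $u(R(t),t)=u^*$.

**Lemma 1.**

*(a) $R$ is locally Lipschitz on $(0,\infty)$, with $R'\le C/\sqrt t$. Put $\rho=u^*q(R)R'$. Almost every $t$ with $\rho(t)>0$ is a contact time.*

*(b) The function $z=w_t$ is continuous for $t>0$, satisfies $0\le z\le C/t$, and solves*
$$z_t-z_{xx}=pu_t+\rho(t)\,(\delta_{R(t)}+\delta_{-R(t)}). \tag{2.4}$$
*In particular $|u_t|\le C/t$.*

*(c) $\int_x^\infty q\le C/x$ for $x>0$.*

*Proof.* (a) Since $w$ is nondecreasing, $m(x,t+h)\le m(x,t)+Ch/t$. Together with (2.2) for $x_0=R(t)$, this gives $R(t+h)-R(t)\le Ch/\sqrt t$ when $h/t$ is small.

Suppose $\rho(t)>0$. Then $R(\tau)<R(t)$ for $\tau<t$, so $u(R(t),\tau)<u^*$ for $\tau<t$. But $m(R(t),t)=u^*$; when $d(t)=0$ this follows from (2.1). Hence $t$ is a contact time.

(b) Let $\Delta_h$ be the forward difference in time. Then $\Delta_hw(\cdot,0)\le Ch$ and
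$$(\partial_t-\partial_x^2)\Delta_hw\le\Psi(\alpha)\Delta_hp+\Delta_h\psi .$$
The right side has integral in $x$ at most $Ch/\sqrt t$. Duhamel's formula gives $0\le\Delta_hw\le Ch$, so $z$ is bounded.

Differentiating $pu$ by means of (2.3) and (a) gives (2.4). Its right side has bounded mass in $x$, locally uniformly in $t>0$. So $z$ is continuous.

Fix $t_0$ and let $K=\sup_{t\ge t_0/2}\psi_t\le C/t_0$. At a contact time $t>t_0/2$ we have $u(R(t),\tau)\le u(R(t),t)$ for $\tau<t$, so $z(R(t),t)\le K$. Also $u_t=\psi_t-z<0$ where $z>K$. Thus the right side of (2.4) is nonpositive on the open set $\{z>K,\ t>t_0/2\}$, and $(z-K)_+$ is subcaloric for $t>t_0/2$.

Compare it with the heat flow started at time $\tau$, and average over $\tau\in(t_0/2,3t_0/4)$. This gives
$$z(x,t_0)\le K+Ct_0^{-3/2}\int w(y,t_0)\,dy\le C/t_0 .$$

(c) Let $y\in[x,2x]$ with $q(y)>0$. By (2.1), $u(y,t_y)\ge u^*$ for some $t_y\in[cx^2,Cx^2]$. By (b), $u(y,\cdot)\ge u^*/2$ during a further time $cx^2$. Since $\int_0^t\!\int pu=\int w(\cdot,t)\le C\sqrt t$, we obtain $x^2\int_x^{2x}q\le Cx$. Summing over dyadic intervals proves (c). ∎

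**Rescaling.** To work *at scale $n$*, for large real $n$, means to replace $u$, $R$, $q$ by
$$u(\sqrt n\,x,nt),\qquad R(nt)/\sqrt n,\qquad q_n(x)=nq(\sqrt n\,x),$$
and to define $w,z,p,\omega,d,\rho$ from these. The functions $s$ and $\psi$ are unchanged. Now $q_n=n$ on $(s,R)$, and $0\le\rho\le Cn$.

Estimates at scale $n$ are understood on compact subsets of $\{x>0,\ t>0\}$, with constants independent of $n$. As $n$ is arbitrary, an estimate proved for $2\le t\le4$ holds on any compact time interval.

By Lemma 1, the quantities $z$, $u_t$, $\int q_n\,dx$ and $\int\rho\,dt$ are locally bounded at scale $n$. So are $w_x$ and $u_x$, because $w_{xx}=z-pu$.

By (2.4), at scale $n$ we can write
$$z=S+Y_0+Y_1,\qquad S(x,t)=\int_1^tG(x-R(\tau),t-\tau)\rho(\tau)\,d\tau . \tag{2.5}$$
Here $Y_0=G*(pu_t1_{\{x>\alpha/2,\,t>1\}})$ is bounded. The remainder $Y_1$ is caloric and locally bounded in $L^1$ in $\{x>\alpha/2,\ t>1\}$. Hence $Y_1$ and its derivatives are locally bounded there.

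**Lemma 2.** *At scale $n$:*

*(a) $\int_{t/2}^t\rho(\tau)(t-\tau)^{-1/2}d\tau\le C$. In particular $\int_{t-h}^t\rho\le C\sqrt h$ for $h\le t/2$.*

*(b) $d\le Cn^{-2}$ and $\omega\le Cn^{-2}$.*

*(c) $\int_x^{x+r}q_n\le C\sqrt r$.*

*(d) $\omega\ge c\,d$ at contact times. In particular $\rho=0$ a.e. on $\{\omega<0\}$.*

*Proof.* (a) By (2.5), $S(R(t),t)\le C$ for $t\in[2,4]$. Since $R$ is Lipschitz, $G(R(t)-R(\tau),t-\tau)\ge c(t-\tau)^{-1/2}$.

(b) Let $d(t)>0$, and let $t_1$ be the left endpoint of the component of $\{d>0\}$ containing $t$. By (2.3), $q_n=n$ on $(s(t_1),R(t))$. Lemma 1(c) forces $t_1\ge t/2$. Then
$$\int_{t_1}^t\rho=u^*n\,\big(R(t)-s(t_1)\big)\ge cn(t-t_1). \tag{2.6}$$
By (a), $t-t_1\le Cn^{-2}$. So $d(t)\le R(t)-R(t_1)\le Cn^{-2}$. Finally $\omega\le Cd$, because $u(R(t),t)\le u^*$ and $u_x$ is bounded.

(c) By (b), $R$ crosses $[x,x+r]$ in time at most $C(r+n^{-2})$. So the integral is at most $\min\big(nr,\,C\sqrt{r+n^{-2}}\big)\le C\sqrt r$.

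(d) At a contact time, (2.2) gives $u_x(R(t)+,t)\le-c$. On $(s,R)$ the oscillation of $u_x$ is at most $Cnd\le C/n$. Integrate $u_x$ from $s$ to $R$. ∎

In the original variables, (b) gives
$$d(t)\le Ct^{-3/2},\qquad \omega(t)\le C\min(1,t^{-2}). \tag{2.7}$$

## 3. A Dirichlet problem behind the source

For a bounded continuous function $\varphi$ on $(0,\infty)$, let $H\varphi$ be the bounded solution of
$$Y_t=Y_{xx}-qY\ \text{ in }Q,\qquad Y(\pm s(t),t)=\varphi(t).$$
The maximum principle holds for bounded solutions, because $\delta G$ is a barrier at the vertex of $Q$ for every $\delta>0$.

Put $\Lambda\varphi(t)=\partial_xH\varphi(s(t)-,t)$. This is a continuous function if $\varphi$ is locally Lipschitz. In general we define it as a distribution by Green's formula
$$\int\xi\,\Lambda\varphi\,dt=\iint_Q(q\xi-\xi_t-\xi_{xx})\,H\varphi\,dx\,dt+\int(\xi_x-s'\xi)\,\varphi\,dt. \tag{3.1}$$
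The single integrals are taken along $x=s(t)$. The test functions are $\xi=\xi_0(t)\zeta(x/\sqrt t)$, where $\xi_0\in C_c^\infty(0,\infty)$ and $\zeta\in C_c^\infty(0,\infty)$ is fixed with $\zeta(\alpha)=1$.

Define
$$U=H1,\qquad b=\Lambda1,\qquad B(t)=\sqrt t\,b(t),\qquad g=s'b=\frac{\alpha B}{2t}.$$

**Lemma 3.** *We have $0\le g\le\alpha^2/2$ and $U_t=-Hg$. The identity*
$$s'\,q(s)=b'+(s')^2b+\Lambda g \tag{3.2}$$
*holds in distributions. It holds classically at times when $s(t)\notin\operatorname{supp}q$.*

*Proof.* First let $q$ be smooth and even, with $0\le q\le1$. Comparison gives $0\le1-U\le t$. Rescaled Schauder estimates then show that $U_t$ is bounded near the vertex.

The function $U_t$ solves the same equation as $U$. Differentiating $U(s(t),t)=1$ shows that its boundary value is $-g$. So $U_t=-Hg$.

Since $U\le1$, we have $b\ge0$ and hence $U_t\le0$. Therefore $b=\int_0^s(U_t+qU)\,dx\le s$, which gives $g\le\alpha^2/2$. On the boundary,
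$$b'=U_{xt}+s'U_{xx}=-\Lambda g+s'\big(q(s)-g\big),$$
which is (3.2).

For general $q$, approximate almost everywhere by smooth potentials. By the $W^{2,1}_4$ estimates, $U$ and $b$ converge locally uniformly. So does $Hg$, by the maximum principle. Formula (3.1) then lets us pass to the limit in (3.2).

If $s(t)\notin\operatorname{supp}q$, then $U$ is smooth up to the boundary near $(s(t),t)$, and the computation applies directly. ∎

Let $e_\lambda$ solve $e''+\frac\eta2e'+\lambda e=0$ with $e(0)=0$ and $e'(0)=1$. Then
$$V_\lambda(x,t)=t^{-\lambda}e_\lambda(x/\sqrt t)$$
is caloric. We have $e_0=\sqrt\pi\operatorname{erf}(\eta/2)$ and $e_1=\eta e^{-\eta^2/4}$. So we can fix $\lambda_1>1$ such that $e_\lambda>0$ on $(0,\alpha+1]$ for all $\lambda\in\{0\}\cup[1,\lambda_1]$. Put $\varphi_\lambda(t)=\min(1,t^{-\lambda})$.

**Lemma 4.** *For these $\lambda$ and for $t\ge1$,*
$$0\le H\varphi_\lambda\le Ct^{-\lambda}\,\frac{1+|x|}{\sqrt t}.$$
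*Consequently, if $t\varphi(t)\to0$, then $t\sup_x|H\varphi(x,t)|\to0$.*

*Proof.* Choose a smooth even $\chi\ge1$ with $\chi\ge\chi''+1$ and $\chi=|x|+\text{const}$ for $|x|\ge x_1$. Let $V(x,t)=V_\lambda(\chi(x),t)$.

For large $t$, this function is positive in $Q$, and it is caloric for $|x|\ge x_1$. For $|x|<x_1$, where $q=1$,
$$V_t-V_{xx}+V=t^{-\lambda-1/2}\big(\chi-\chi''+O(1/t)\big)>0 .$$
Also $V(s(t),t)\ge ct^{-\lambda}$. So a multiple of $V$ dominates $H\varphi_\lambda$ from some time on.

For the last claim, use $|\varphi|\le\delta\varphi_1+C_\delta\varphi_{\lambda_1}$ with $\delta>0$ arbitrary. ∎

For $1\le\lambda<\lambda_1$ and $t\ge1$, define
$$N_\lambda(t)=B(t)-t^{\lambda+1/2}\Lambda\varphi_\lambda(t). \tag{3.3}$$
Let $\mathcal M$ be the set of vague limit points on $(0,\infty)$ of the measures $q_n\,dx$ as $n\to\infty$. These measures form a precompact family by Lemma 1(c). Put
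$$\nu(A)=b_A+\frac\alpha2-\frac1\alpha-\frac{A}{\alpha^2b_A}.$$

**Lemma 5.**

*(a) $N_\lambda\ge0$ and $\limsup_{t\to\infty}N_\lambda\le b_0-e_\lambda'(\alpha)/e_\lambda(\alpha)$.*

*(b) Let $A\ge0$. If all $\mu\in\mathcal M$ satisfy $\mu\ge Ax^{-2}dx$, then $\limsup N_1\le\nu(A)$. If all satisfy $\mu\le Ax^{-2}dx$, then $\liminf N_1\ge\nu(A)$.*

*(c) If $\mathcal M=\{Ax^{-2}dx\}$, then $U(\eta\sqrt t,t)\to E_A(\eta)$ uniformly on $[0,\alpha]$.*

*Proof.* For $t\le1$ let
$$Z_n(x,t)=(n^\lambda H\varphi_\lambda-U)(\sqrt n\,x,nt).$$
It solves $Z_t=Z_{xx}-q_nZ$. Its boundary values are nonnegative, and equal $t^{-\lambda}-1$ for $t\ge1/n$. Thus $Z_n\ge0$ and $Z_n(\alpha,1)=0$, so
$$N_\lambda(n)=-\partial_xZ_n(\alpha-,1)\ge0.$$

*Compactness.* Let $h_n''=q_n$ with $h_n(\alpha)=h_n'(\alpha)=0$. Then $h_n'$ is locally bounded on $(0,\infty)$, uniformly in $n$. The function $\tilde Z_n=e^{-h_n}Z_n$ solves
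$$\tilde Z_t=\tilde Z_{xx}+2h_n'\tilde Z_x+(h_n')^2\tilde Z,$$
and its boundary values are locally uniformly Lipschitz.

By the $W^{2,1}_4$ estimates, every sequence $n\to\infty$ has a subsequence along which $q_n\,dx\to\mu$ and the functions $h_n$, $\tilde Z_n$, $\partial_x\tilde Z_n$ converge locally uniformly in $\{0<x\le s(t),\ t\le1\}$. The limit $Z$ of $Z_n$ solves $Z_t=Z_{xx}-\mu Z$, and $0\le Z\le Ct^{-\lambda}\eta$ by Lemma 4. Since $\tilde Z_n(\alpha,1)=0$ and $h_n(\alpha)=0$, we also have $N_\lambda(n)\to-Z_x(\alpha-,1)$.

*Comparison.* The same boundary value problem with potential $A/x^2$ has the explicit solution
$$Z^A=\frac{\eta E_A'(\eta)}{\alpha b_A\,t}-E_A(\eta)\quad(\lambda=1),\qquad Z^0=\frac{V_\lambda}{e_\lambda(\alpha)}-E_0(\eta)\quad(A=0).$$
For the first formula, note that $\eta E_A'(\eta)/(2t)=-\partial_tE_A(x/\sqrt t)$. In both cases $|Z^A|\le Ct^{-\lambda}\eta$.

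Suppose $\mu\ge Ax^{-2}dx$ and let $\delta>0$. Then $Z-Z^A-\delta V_{\lambda_1}$ is a subsolution for the potential $A/x^2$. It is nonpositive on $x=0$ and on $x=s(t)$. It is also nonpositive for small $t$, because $\lambda<\lambda_1$. Hence $Z\le Z^A$.

If $\mu\le Ax^{-2}dx$, the same argument gives $Z\ge Z^A$. Both functions vanish at $(\alpha,1)$, so their derivatives there are ordered. The equation for $E_A$ gives $-Z^A_x(\alpha,1)=\nu(A)$ when $\lambda=1$. This proves (b). Taking $A=0$ proves (a).

For (c), apply the same argument to $U(\sqrt n\,x,nt)$ and $E_A(\eta)$, with $\lambda=0$. Lemma 4 gives uniformity near $\eta=0$. ∎

## 4. Proof of part (a) of the Theorem

Let $\hat u=u^*U$ in $Q$ and $\hat u=u^*\psi/\Psi(\alpha)$ outside $Q$. The function $v=u-\hat u$ equals $\omega$ on $x=\pm s(t)$. By the definition of $b_*$,
$$v_x(s+,t)-v_x(s-,t)=u^*\big(B(t)-b_*\big)/\sqrt t. \tag{4.1}$$
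Therefore $v$ has zero initial data and solves
$$v_t-v_{xx}+pv=\frac{u^*(b_*-B)}{\sqrt t}(\delta_s+\delta_{-s})-\hat u\,1_{\{s<|x|<R\}}. \tag{4.2}$$

**Step 1. If $t$ is large and $s(t)\in\operatorname{supp}q$, then $B(t)\le b_*+Ct^{-1/2}$.**

By (2.1), $u(s(t),t')\ge u^*$ for some $t'\le t$. Then $R(t')\ge s(t)$, so $t'\ge ct$ and $s(t)-s(t')\le d(t')$. By (2.7), $t-t'\le C/t$. Lemma 1(b) now gives $\omega(t)\ge-Ct^{-2}$.

For $\tau\le t$, (2.7) gives $\omega(\tau)\le C(t^{-2}+\tau^{-1/2}-t^{-1/2})$. The right side is the value on $x=\pm s(\tau)$ of
$$W(x,\tau)=C\Big(t^{-2}+\tau^{-1/2}e^{(\alpha^2-x^2/\tau)/4}-t^{-1/2}\frac{\psi(x,\tau)}{\Psi(\alpha)}\Big).$$
This function is caloric off these curves, nonnegative in $Q$, and at least $\psi$ for small $\tau$. The function $v$ equals $H\omega$ in $Q$ and is subcaloric outside $Q$. Hence $v\le W$, and
$$v(s(t)\pm\delta,t)-v(s(t),t)\le C(t^{-2}+\delta/t).$$

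By Lemmas 1 and 3, $|v_{xx}|\le C$ on each side of $s(t)$. Taking $\delta=1/t$ gives $\pm v_x(s\pm,t)\le C/t$. The claim follows from (4.1).

**Step 2. $\limsup_{t\to\infty}B\le b_*$.**

We have $e_1'(\alpha)/e_1(\alpha)=1/\alpha-\alpha/2$ and $b_0<b_*$. By Lemma 5(a), we can fix $\lambda\in(1,\lambda_1)$ so close to 1 that
$$N_\lambda(t)-\frac\alpha2+\frac{2\lambda-1}\alpha<b_*\qquad\text{for all large }t. \tag{4.3}$$

Suppose $B(t_k)\ge b_*+\delta$ for some $\delta>0$ and $t_k\to\infty$. Let $t_k'$ maximize $g/\varphi_\lambda$ on $(0,t_k]$. The function $g$ is bounded, and $g/\varphi_\lambda=\frac\alpha2t^{\lambda-1}B$ for $t\ge1$. It follows that $t_k'\to\infty$ and $B(t_k')\ge b_*+\delta$.

By Step 1, $s(t_k')\notin\operatorname{supp}q$ for large $k$. So (3.2) holds classically at $t=t_k'$, with left side zero.

Maximality gives $b'(t)\ge-(\lambda-\frac12)b(t)/t$. It also gives $Hg\le t^\lambda g(t)H\varphi_\lambda$ up to time $t$, with equality at $(s(t),t)$. Hence
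$$\Lambda g(t)\ge t^\lambda g(t)\,\Lambda\varphi_\lambda(t)=\tfrac\alpha2\,t^{-3/2}B\,(B-N_\lambda).$$
Inserting both inequalities in (3.2) yields
$$0\ge\frac{\alpha B}2\Big(B-N_\lambda+\frac\alpha2-\frac{2\lambda-1}\alpha\Big).$$
This contradicts (4.3).

**Step 3. $\sup_x|v(x,t)|\to0$ and $B(t)\to b_*$.**

By Step 2 and (2.7), the negative part of the right side of (4.2) has mass in $x$ equal to $\epsilon(t)t^{-1/2}$, where $\epsilon$ is bounded and tends to 0. Since $p\ge0$,
$$-v(x,t)\le C\int_0^t\frac{\epsilon(\tau)\,d\tau}{\sqrt{\tau(t-\tau)}}\longrightarrow0 .$$
With (2.7), this gives $\omega(t)\to0$.

Thus $|\omega(t)|\le\delta+C_\delta G(s(t),t)$ for every $\delta>0$. The maximum principle inside and outside $Q$ gives
$$|v|\le\delta+C_\delta G+u^*\,G*1_{\{s<|x|<R\}}.$$
So $\sup_x|v|\to0$.

Since $B$ is bounded, $g\le C\varphi_1$. Lemmas 3 and 4 then give $|U_t|\le C/t$, so $v_t$ is bounded at scale $n$. At that scale, integrate (4.2) over intervals of small length $r$ on each side of $x=\alpha$, at $t=1$. This gives
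$$|v_x(\alpha\pm,1)|\le(2/r+C)\sup_x|v(x,1)|+Cr+Cnd(1).$$
Let $n\to\infty$ and then $r\to0$. By (4.1), $B\to b_*$.

**Step 4. $\mathcal M=\{\gamma x^{-2}dx\}$.**

Write $g=\frac{\alpha b_*}2\varphi_1+\tilde g$, so that $t\tilde g(t)\to0$. By Lemma 4, formula (3.1) and Lemma 1(c), $n^{3/2}(\Lambda\tilde g)(nt)\to0$ in distributions.

Now write (3.2) at scale $n$, and use $B\to b_*$ and (3.3). We find that
$$q_n(x)-x^{-2}\,\Theta(nx^2/\alpha^2)\to0\ \text{ in distributions},\qquad \Theta=\alpha^2b_*\Big(b_*+\frac\alpha2-\frac1\alpha-N_1\Big).$$

Let $A_-=\liminf\Theta$ and $A_+=\limsup\Theta$. Both are finite by Lemma 5(a). Every $\mu\in\mathcal M$ lies between $A_-x^{-2}dx$ and $A_+x^{-2}dx$.

Let $\mathcal T(A)$ be the value of $\Theta$ when $N_1$ is replaced by $\nu(A)$. A direct computation gives
$$\mathcal T(A)-A=(b_*-b_A)\Big(\alpha^2b_*+\frac A{b_A}\Big).$$
This has the sign of $\gamma-A$.

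Lemma 5(b) with $A=0$ gives $A_-\ge\mathcal T(0)>0$. With $A=A_\pm$ it gives $A_-\ge\mathcal T(A_-)$ and $A_+\le\mathcal T(A_+)$. Hence $A_+\le\gamma\le A_-$, which proves the claim.

Step 3 and Lemma 5(c) now give uniform convergence of $u$ to $\Phi_\gamma$. Step 4 and the tail bound in Lemma 1(c) give $\sqrt n\int_{\sqrt n}^\infty q=\int_1^\infty q_n\to\gamma$. ∎

## 5. Proof of part (b) of the Theorem

In this section we work at scale $n$. By part (a), $\omega\to0$ locally uniformly as $n\to\infty$. Also $\rho\,dt$ converges weakly to $\rho_\infty dt$, where
$$\rho_\infty=u^*\gamma\,s'/s^2>0.$$
Define the half-integral and half-derivative by
$$If(t)=\int_1^t\frac{f(\tau)\,d\tau}{\sqrt{\pi(t-\tau)}},\qquad \partial^{1/2}f=(If)'.$$

### 5.1 A fractional relay equation

Since $\psi$ is constant along the source, $\omega'=-(z+s'w_x)(s(t),t)$. We evaluate the same expression on the precipitation front:
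$$y(t)=-(z+s'w_x)(R(t),t).$$

**Lemma 6.** *For large $n$, we have $|y-\omega'|\le C\sqrt d$ on $[1,4]$, and*
$$2\,\partial^{1/2}y=\theta-\rho\ \text{ on }(3,4),\qquad c\le\theta\le C. \tag{5.1}$$
*Moreover $\theta-I(s'\rho)$ is bounded in $C^{1/4}[3,4]$.*

*Proof.* We use (2.5) for $t\in[2,4]$. By Lemma 2(c), the spatial convolution of $|\partial_x^jG(\cdot,\sigma)|$ with $|pu_t|1_{\{x>\alpha/2\}}$ is at most $C\sigma^{-1/4-j/2}$ for $j=0,1,2$. Hence $Y_0+Y_1$ is uniformly Lipschitz in $x$ and uniformly $C^{3/4}$ in $t$.

Since $R$ is Lipschitz and $\rho\le Cn$, the usual single-layer estimate gives $|S_x|\le Cn$. Also $|w_{xx}|\le Cn$. So $|y-\omega'|\le Cnd\le C\sqrt d$, by Lemma 2(b).

We claim that both of the functions
$$S(R(t),t)-\tfrac12I\rho(t),\qquad w_x(R(t),t)+\tfrac12\int_1^t\rho \tag{5.2}$$
are uniformly Lipschitz on $[2,4]$.

The first is the integral of $\rho$ against the kernel $G(R(t)-R(\tau),t-\tau)-G(0,t-\tau)$. This kernel vanishes at $t=\tau$, and its $t$-derivative is $O((t-\tau)^{-1/2})$. So Lemma 2(a) applies.

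For the second, put $X=R(t+h)$. Since $w_{xx}=z$ to the right of $R(t)$, we have $w_x(X,t)-w_x(R(t),t)=O(h)$. Integrate (2.5) over $(t,t+h)$, differentiate at $x>X$, and let $x\downarrow X$. We obtain
$$w_x(X,t+h)-w_x(X,t)=O(h)-\int_1^{t+h}P(\tau)\rho(\tau)\,d\tau,$$
where
$$P(\tau)=\lim_{x\downarrow X}\int_{(t-\tau)_+}^{t+h-\tau}|G_x(x-R(\tau),\sigma)|\,d\sigma .$$

Now $0\le X-R(\tau)\le C(t+h-\tau)$, and $\int_0^\sigma|G_x(a,\cdot)|=\frac12\operatorname{erfc}\big(a/(2\sqrt\sigma)\big)$ for $a>0$. Therefore $P=\frac12+O(\sqrt h)$ for $\tau>t$, and $P\le Ch(t-\tau)^{-1/2}$ for $\tau<t$. By Lemma 2(a), the integral equals $\frac12\int_t^{t+h}\rho+O(h)$. This proves the claim.

It follows that
$$2y=F-I\rho+\int_1^ts'\rho,$$
where $F$ is bounded in $L^\infty[1,4]$ and in $C^{3/4}[2,4]$. By the Hardy–Littlewood theorem on fractional derivatives of Hölder functions, $\partial^{1/2}F$ is bounded in $C^{1/4}[3,4]$. The equation in (5.1) holds with
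$$\theta=\partial^{1/2}F+I(s'\rho),$$
and $\theta\le C$ by Lemma 2(a).

It remains to bound $\theta$ from below. We have $\int_1^ty\to0$ uniformly, so $\partial^{1/2}y\to0$ in distributions. Hence $\partial^{1/2}F\to\rho_\infty-I(s'\rho_\infty)$, and the convergence is uniform on $[3,4]$ by equicontinuity.

Approximating the kernel of $I$ from below by continuous kernels that vanish at 0 shows that $I(s'\rho)\ge I(s'\rho_\infty)-o(1)$ uniformly. So $\theta\ge\rho_\infty-o(1)$. ∎

### 5.2 Exact vanishing

**Lemma 7.** *For all large $n$, $\omega(4)=0$ at scale $n$.*

*Proof.* Suppose $\omega(4)\ne0$ along a sequence $n\to\infty$. We use a large constant $L$ and a small constant $\varepsilon$. The constants $c,C$ do not depend on them, and $o(1)$ refers to $n\to\infty$ with $L,\varepsilon$ fixed.

**Step 1: choice of a point.** Let $t_*=(\alpha/\alpha^*)^2$, and let $t_0$ maximize $\sqrt{|\omega(t)|}+\varepsilon t$ on $[t_*,4]$. Put $M=|\omega(t_0)|$. Then $M>0$, $M\to0$ and $t_0\to4$. Moreover
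$$\sqrt{|\omega(t)|}\le\sqrt M+\varepsilon(t_0-t)\qquad(t_*\le t\le t_0). \tag{5.3}$$

Suppose $t\in[1,4]$ and $d(t)>0$. Then $m(R(t),t)=u^*$, so there is a contact time $t'\in[t_*,t]$ with $R(t')=R(t)$. Since $d(t')=d(t)+s(t)-s(t')$, Lemma 2(d) gives
$$d(t)+(t-t')\le C\omega(t'). \tag{5.4}$$
Apply (5.3) at $t'$, and absorb the term $C\varepsilon\omega(t')$ into the left side. With Lemma 6 this gives
$$\sqrt{d(t)}+|y(t)-\omega'(t)|\le C\big(\sqrt M+\varepsilon(t_0-t)\big)\qquad(1\le t\le t_0). \tag{5.5}$$

**Step 2: localization.** Let $\ell=M^{2/3}$. Take a smooth $\chi$ with values in $[0,1]$, equal to 0 for $t\le t_0-4L\ell$ and to 1 for $t\ge t_0-3L\ell$. For $t\le t_0$ put
$$\Omega(t)=\chi(t)\Big(\omega(t_0)-\int_t^{t_0}y\Big).$$
By (5.3) and (5.5), $|\Omega|\le2M$ for large $n$. For $t\in(t_0-2L\ell,t_0)$,
$$\partial^{1/2}(y-\Omega')(t)=-\frac1{2\sqrt\pi}\int_1^{t_0-3L\ell}\frac{(\omega-\Omega)'+(y-\omega')}{(t-\tau)^{3/2}}\,d\tau .$$

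Here $t-\tau\ge(t_0-\tau)/3$. Integrate the first term by parts and use (5.3); its contribution is at most $C(L^{-3/2}+\varepsilon^2)$ in absolute value. By (5.5), the second contributes at most $C(M^{1/6}+\varepsilon)$.

So, for $L$ large and $\varepsilon$ small, (5.1) gives $2\partial^{1/2}\Omega'=\tilde\theta-\rho$ on this interval, with $c\le\tilde\theta\le C$.

Introduce the variable $r=(t-t_0)/\ell\le0$, and put $f=\omega/M$ and $\tilde f=\Omega/M$ as functions of $r$. By (5.3) and (5.5),
$$|f(0)|=1,\qquad |f(r)|\le1+o(1)|r|\ \text{ on }[-4L,0],\qquad \|f-\tilde f\|_{C^1[-3L,0]}=o(1). \tag{5.6}$$
Also $|\tilde f|\le2$. Let $J$ be the half-derivative of $\tilde f$:
$$J(r)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\tilde f(r)-\tilde f(r-\sigma)}{\sigma^{3/2}}\,d\sigma .$$
We regard $\rho$ and $\tilde\theta$ as functions of $r$. Since $\ell^{3/2}=M$,
$$2J'=\tilde\theta-\rho\qquad\text{on }(-2L,0). \tag{5.7}$$

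**Step 3: bounds on $f'$.** We have $\tilde f'=k*J'$, where $k(\sigma)=(\pi\sigma)^{-1/2}1_{\{\sigma>0\}}$ and $*$ now denotes convolution in $r$. Split $k=k_1+k_2$ with a smooth cutoff, so that $k_1\ge0$, $k_1=k$ on $(0,1]$, and $k_1=0$ on $[2,\infty)$.

Then $k_2*J'=(k*k_2)''*\tilde f$. The kernel $(k*k_2)''$ is smooth, and it is $O(\sigma^{-5/2})$ because $k*k_2=1-k*k_1$ for $\sigma>0$. Thus $|k_2*J'|\le C$. By (5.6) and (5.7),
$$-Cn\le f'(r)\le C-c\int_{r-1}^r\frac{\rho(r')\,dr'}{\sqrt{r-r'}}\qquad(-L-1\le r\le0). \tag{5.8}$$

**Step 4: $f\le Cn^{-2}$ on $[-L,0]$.** Suppose $f(r)>0$. Then $d>0$ at that time. Let $r_1$ be the left endpoint of the corresponding component of $\{d>0\}$.

Suppose first that $r-r_1>1$. On each subinterval of $[r-1,r]$ of length $\frac12$, the front $R$ advances by at least $c\ell$, because $d\le CM=o(\ell)$ by (5.5). Since $q_n=n$ on the region swept, $\int\rho\,dr'\ge cn$ over that subinterval. Then (5.8) gives $f'\le C-cn$ on $[r-\frac12,r]$, contradicting (5.6).

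So $r-r_1\le1$. By (2.6) and (5.8),
$$f'(r')\le C-cn\sqrt{r'-r_1}\qquad(r_1<r'\le r).$$
Since $f(r_1)\le0$, integration gives $f(r)\le Cn^{-2}$. In particular $f(0)=-1$.

**Step 5: $f$ has a zero at bounded distance from 0.** Suppose $f<0$ on a subinterval of $[-L,0]$ of length $a$. There $\rho=0$ by Lemma 2(d), so $J'\ge c$.

Test this inequality against a fixed nonnegative bump function, dilated to fit the interval. Move the derivative of order $3/2$ from $\tilde f$ onto the bump; the result has $L^1$ norm $Ca^{-1/2}$. Since $|\tilde f|\le2$, we get $ca\le Ca^{-1/2}$. Hence $a\le C_1$, with $C_1$ independent of $L$.

Take $L\ge2C_1+2$. Then $f$ has a last zero $r_2\in[-C_1,0)$, and $J$ is increasing on $[r_2,0]$.

**Step 6: contradiction.** By (5.6), for $r\in[r_2,0]$,
$$J(r)=\frac1{2\sqrt\pi}\int_0^{L/2}\frac{f(r)-f(r-\sigma)}{\sigma^{3/2}}\,d\sigma+O(L^{-1/2})+o(1).$$

At $r=r_2$, Steps 3 and 4 give $f(r_2-\sigma)\le C\min(n\sigma,n^{-2})$. The integral of this bound against $\sigma^{-3/2}$ is $O(n^{-1/2})$. So
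$$J(r_2)\ge-CL^{-1/2}-o(1).$$

At $r=0$, (5.6) gives $f(0)-f(-\sigma)\le o(1)\sigma$. Moreover $f'\le C$ implies $f\ge-\frac12$ on $[r_2-c_1,r_2]$, for a constant $c_1\in(0,1]$. On the corresponding range of $\sigma$ we have $f(0)-f(-\sigma)\le-\frac12$. Hence
$$J(0)\le-\frac{c_1}{4\sqrt\pi\,(C_1+1)^{3/2}}+CL^{-1/2}+o(1).$$
For $L$ large and then $n$ large, this gives $J(0)<J(r_2)$, contradicting Step 5. ∎

### 5.3 Conclusion

In the original variables, Lemma 7 says that $\omega(t)=0$ for all large $t$. The argument for (5.4) then shows that $d(t)=0$ for all large $t$.

So, at every large scale, $y=0$ on $[1,4]$. By (5.1), $\rho=\theta\le C$ a.e. on $(3,4)$. Varying $n$ extends the bound $\rho\le C$ to $[1,4]$. Then $I(s'\rho)$ is bounded in $C^{1/2}$, and by Lemma 6 the functions $\theta$ are equicontinuous on $[3,4]$.

The weak convergence $\rho\to\rho_\infty$ is therefore uniform on $[3,4]$. Since $\rho=u^*s'q_n(s)$, the function $q$ has a continuous representative for large $x$, and $x^2q(x)\to\gamma$. ∎

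## 6. Proof of the Corollary

(i) Since $u$ is nonincreasing in $t$ in $Q$, the value $m(x,t)$ is constant for $t\ge x^2/\alpha^2$. Both two-valued switching rules therefore imply (P). The Theorem then gives $0<q<1$ a.e. far from the origin, a contradiction.

(ii) Take a solution satisfying (P). By Section 5.3, for large $T$ we have $R(T)=s(T)$, and there is an interval $K\subset(0,s(T))$ on which $m(\cdot,T)=u^*$ and $q<\frac12$.

Fix $a\in[0,\frac12]$ and keep the solution up to time $T$. For $t>T$ define approximations $(u_k,p_k)$ by
$$p_k(x,t)=q(x)+a1_K(|x|)\quad(|x|\le s(T)),\qquad p_k(x,t)=1_{\{m_k(x,\,t-1/k)\ge u^*\}}\quad(|x|>s(T)).$$
Here $u_k$ solves (1.1) with $p=p_k$, and $m_k$ is its running maximum. Because of the delay $1/k$, this is a succession of linear problems.

Along a subsequence, $\psi-u_k$ converges locally uniformly together with its $x$-derivative, and $p_k$ converges weak-$*$. The limit solves (1.1), and its precipitation function has a representative that is nondecreasing in $t$.

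For $|x|>s(T)$, locally uniform convergence of $m_k$ gives $p=0$ on $\{m<u^*\}$ and $p=1$ on $\{m>u^*\}$, after modification on a null set. For $|x|\le s(T)$, the concentration is nonincreasing after time $T$. So $m$ does not change there, and the switching conditions still hold.

The limit is thus a global weak solution. Since $u>0$ determines $p$ almost everywhere, different values of $a$ give different solutions. ∎
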